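# Bosonic and fermionic formulas for level-restricted paths in all affine types

Claude

*Autonomous unpublished manuscript*

**Abstract.** Schilling and Shimozono proved a cancellation theorem for crystals of nonexceptional affine algebras. From it they obtained an alternating ("bosonic") formula for level-restricted paths. We extend their theorem, with weaker hypotheses, to all symmetrizable Kac–Moody algebras. We then evaluate the alternating sum of fermionic forms as a positive sum, in every affine type, twisted and exceptional types included. As a consequence, the level-restricted $X=M$ conjecture of Hatayama et al. follows from the classically restricted one in every type, and it holds unconditionally in all nonexceptional types.

## 1. Introduction

### 1.1 Previous results

Let $\mathfrak g$ be a symmetrizable Kac–Moody algebra with Weyl group $W$ and simple coroots $h_i$. Put
$$R=\prod_{\alpha>0}(1-e^{-\alpha})^{\operatorname{mult}\alpha},\qquad \Pi(p)=R^{-1}e^{-\rho}\sum_{w\in W}(-1)^w w(e^\rho p).$$

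The main theorem of [SS] assumes that $\mathfrak g$ is of nonexceptional affine type. Let $\mathcal B$ be a finite direct sum of highest weight crystals. Suppose that $S\subset\mathcal B$ is closed under all $e_i$, generates $\mathcal B$, and contains the $i$-string of each $b\in S$ with $\varepsilon_i(b)>0$. The theorem states that $\Pi\operatorname{ch}S=\operatorname{ch}\mathcal B$.

Its purpose is an alternating formula for the generating function $X_\ell$ of level-restricted paths. As noted in [SS], this is one half of a boson–fermion identity. The other half was conjectured for all affine types in [HKOTY, HKOTT], where there are two conjectures.

- **The classically restricted conjecture $X=M$.** It was proved in type $A_n^{(1)}$ in [KSS], and in all nonexceptional types by Okado, Schilling and Scrimshaw [OSSc].
- **The level-restricted conjecture $X_\ell=M_\ell$.** It was proved in type $A_n^{(1)}$ in [SS2]. Formulas of type $C_n^{(1)}$ were obtained through virtual crystals in [OSSh].

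Kato [Kat] interprets $X_\ell$ by filtration multiplicities. To my knowledge, the level-restricted conjecture has remained open in the other types, as has the underlying polynomial identity.

### 1.2 Notation

Except in Theorem A, $\mathfrak g$ is affine, with nodes $0,\dots,n$ labelled as in [Kac]. The letters $a,b$, used as nodes, range over $1,\dots,n$.

For the finite-dimensional subalgebra on these nodes, write $\bar P$, $\bar P^+$, $\bar W$, $\bar\rho$, $\bar R$ for the weights, dominant weights, Weyl group, Weyl vector and Weyl denominator. Let $\omega_a$ be the fundamental weights and $\lambda^*=-w_0\lambda$. Define $\chi_\mu$ by Weyl's formula for every $\mu\in\bar P$.

Put $q=e^{-\delta/a_0}$, and let $(\ ,\ )$ be $a_0$ times Kac's normalized form. Here $a_0=2$ in type $A_{2n}^{(2)}$ and $a_0=1$ otherwise. Define:

| type | $t_a$ | $d_a$ |
|---|---|---|
| untwisted | $2/(\alpha_a,\alpha_a)$ | $1$ |
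| twisted, not $A^{(2)}_{2n}$ | $1$ | $(\alpha_a,\alpha_a)/2$ |
| $A^{(2)}_{2n}$ | $1$ | $2$ |

Let $\kappa_a=2$, except that $\kappa_n=1$ in type $A_{2n}^{(2)}$. Set
$$q_a=q^{d_a},\qquad \tilde\alpha_a=\kappa_a\alpha_a/2,\qquad \gamma_a=t_a\tilde\alpha_a .$$
Then $(\gamma_a,\mu)=d_a\langle h_a,\mu\rangle$. We use the following facts from [Kac, Ch. 6 and §8.3].

- $W=\bar W\ltimes\Gamma$ with $\Gamma=\bigoplus\mathbb Z\gamma_a$. Translation by $\gamma$ sends $e^{k\Lambda_0+\mu}$ to $q^{(\mu,\gamma)+k(\gamma,\gamma)/2}e^{k\Lambda_0+\mu+k\gamma}$.
- The $\gamma_a$ are the simple roots of a finite root system. Its dominant short root $\vartheta$ has $(\vartheta,\vartheta)=2$. The weight $\ell\Lambda_0+\lambda$ is dominant exactly when $\lambda$ lies in $P_\ell=\{\lambda\in\bar P^+:(\vartheta,\lambda)\le\ell\}$.
- Let $\tilde\Phi$ be the root system with simple roots $\tilde\alpha_a$, and put $(q)_\infty=\prod_a(q_a;q_a)_\infty$. Then $R=\bar R\Delta$ with $\Delta=(q)_\infty\prod_{\alpha\in\tilde\Phi}\Delta_\alpha$. Here $\Delta_{w\alpha}=w\Delta_\alpha$ for $w\in\bar W$, and
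$$\Delta_{\tilde\alpha_a}=\begin{cases}(q_ae^{-\alpha_a};q_a)_\infty&\text{if }\kappa_a=2,\\ (qe^{-\alpha_a/2};q^2)_\infty\,(q^4e^{-\alpha_a};q^4)_\infty&\text{if }\kappa_a=1.\end{cases}$$

**Bosonic sums.** Fix an integer $\ell\ge1$. For $\bar W$-invariant $f$, let $[f:\mu]$ be the coefficient of $e^\mu$ in $\bar Rf$. For dominant $\mu$ this is the multiplicity of $\chi_\mu$ in $f$. For $f\in\mathbb Z[q^{\pm1}][\bar P]^{\bar W}$ and $\lambda\in P_\ell$, put
$$\Pi_\lambda(f)=\sum_{\gamma\in\Gamma}q^{-c(\lambda,\gamma)}\,[f:\lambda+(\ell+h^\vee)\gamma],\qquad c(\lambda,\gamma)=(\lambda+\bar\rho,\gamma)+\tfrac{\ell+h^\vee}2(\gamma,\gamma).$$
This is the alternating sum of [SS]. By the Weyl–Kac formula,
$$\Pi(e^{\ell\Lambda_0}f)=\sum_{\lambda\in P_\ell}\Pi_\lambda(f)\operatorname{ch}V(\ell\Lambda_0+\lambda),\tag{1}$$
and $\Pi_\lambda(\chi_\mu)=\delta_{\lambda\mu}$ for $\lambda,\mu\in P_\ell$.

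**Fermionic sums.** An *array* is a finitely supported family $m=(m_{a,i})_{1\le a\le n,\,i\ge1}$ of nonnegative integers. It has *level $\le\ell$* if $m_{a,i}=0$ for $i>t_a\ell$. Let $\mathbf 1_{a,i}$ denote the unit arrays. Put
$$K(m,m')=\sum(\tilde\alpha_a,\tilde\alpha_b)\min(t_bi,t_aj)\,m_{a,i}m'_{b,j},\qquad A(L,m)=\sum d_a\min(i,j)\,L_{a,i}m_{a,j},$$
$$E_L(m)=\tfrac12K(m,m)-A(L,m),\qquad p_{a,i}(L,m)=d_a^{-1}\bigl(A(L,\mathbf 1_{a,i})-K(m,\mathbf 1_{a,i})\bigr).$$
All of these are integers. Also put $\operatorname{wt}L=\sum iL_{a,i}\omega_a$ and $|m|=\sum i\,m_{a,i}\tilde\alpha_a$.

Given two arrays $L,L'$, write $p_{a,i}=p_{a,i}(L+L',m)$ and
$$T_{L,L'}(m)=q^{E_L(m)}\prod_{a,i}{p_{a,i}+m_{a,i}\brack m_{a,i}}_{q_a},\qquad {p+k\brack k}_Q=\frac{(Q^{p+1};Q)_k}{(Q;Q)_k}\quad(p\in\mathbb Z).$$
The *weight* of $m$ is $\operatorname{wt}(L+L')-|m|$. Call $m$ *admissible* if all $p_{a,i}\ge0$; its weight is then dominant. Define
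$$M(L,L';\lambda)=\sum_{\substack{m\text{ admissible}\\ \text{of weight }\lambda}}T_{L,L'}(m),\qquad M_\ell(L,L')=\sum_{\substack{m\text{ admissible, of weight }0\\ \text{and level}\le\ell}}T_{L,L'}(m).$$
For $L'=0$ these are the fermionic formulas of [HKOTY, HKOTT]. Put
$$C_L=\sum_{\lambda\in\bar P^+}M(L,0;\lambda)\chi_\lambda .$$

**Paths.** We use the conventions of [SS] for tensor products, local isomorphisms and the local energy $H$. By a *KR crystal* $B^{a,i}$ we mean a crystal of the Kirillov–Reshetikhin module with the standard properties used to define one-dimensional sums:

- it is regular;
- tensor products are connected and have local isomorphisms and local energies;
- it contains an element $b^\natural$ with $\varphi(b^\natural)=\lceil i/t_a\rceil\Lambda_0$.

In nonexceptional types all KR crystals exist; see [FOS] and [OSSc, §2].

Let $B=B_N\otimes\dots\otimes B_1$ be a product of KR crystals. For $b=b_N\otimes\dots\otimes b_1$, let $b_j^{(k)}$ be the $j$-th factor after it is moved to position $k\le j$ by local isomorphisms. The intrinsic energy is
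$$D(b)=\sum_j\Bigl(H(b_j^{(1)}\otimes b_j^\natural)+\sum_{k<j}H(b_j^{(k+1)}\otimes b_k)\Bigr)+\text{const},\tag{2}$$
normalized to vanish on the element of maximal weight.

Let $X(B,\lambda)=\sum q^{D(b)}$, summed over $b$ of weight $\lambda$ with $\varepsilon_a(b)=0$ for $1\le a\le n$. Let $X_\ell(B,\lambda)$ be the same sum with the extra condition $\varepsilon_0(b)\le\ell$.

### 1.3 New results

Write $s_i$ for the operator that reverses each $i$-string, and $\dagger$ for the substitution $q\mapsto q^{-1}$.

**Theorem A.** *Let $\mathfrak g$ be any symmetrizable Kac–Moody algebra, and let $S$ be a subset of a finite direct sum of highest weight crystals $B(\Lambda)$. Assume only that $s_ie_ib\in S$ whenever $b\in S$ and $\varepsilon_i(b)>0$. Then*
$$\Pi\operatorname{ch}S=\sum_{b\in S\text{ highest weight}}\operatorname{ch}V(\operatorname{wt}b).$$

**Theorem B.** *In any affine type, let $B$ be a product of KR crystals $B^{a,i}$ with $i\le t_a\ell$, perfect or not. Then for $\lambda\in P_\ell$,*
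$$X_\ell(B,\lambda)=\Pi_\lambda\Bigl(\sum_\mu X(B,\mu)\chi_\mu\Bigr).$$

Theorem A contains the main theorem of [SS]. Both of these theorems have short proofs. The principal result is the following evaluation of the bosonic sum.

**Theorem C.** *In any affine type, let $L,L'$ be arrays of level $\le\ell$. Then*
$$\sum_{\lambda\in P_\ell}\Pi_\lambda(C_L)\,\Pi_{\lambda^*}(C_{L'})^\dagger=M_\ell(L,L').\tag{3}$$
*In particular,*
$$\Pi_0(C_L)=M_\ell(L,0).$$
*Moreover $\Pi(e^{\ell\Lambda_0}C_L)=e^{\ell\Lambda_0}\Theta_L$, where*
$$\Theta_L=\frac1{(q)_\infty}\sum_{u\in U_\ell}\frac{q^{E_L(u)}\,e^{\operatorname{wt}L-|u|}}{\prod_a\prod_{i<t_a\ell}(q_a;q_a)_{u_{a,i}}}.$$
*Here $U_\ell$ is the set of integer families $(u_{a,i})_{1\le i\le t_a\ell}$ with $u_{a,i}\ge0$ for $i<t_a\ell$.*

For $\nu\in\bar P^+$, let $L^\nu=\sum_a\langle h_a,\nu\rangle\mathbf 1_{a,1}$.

**Corollary D (level-restricted $X=M$).** *Let $\mathfrak g$ be of nonexceptional type, let $L$ have level $\le\ell$, and let $B=\bigotimes(B^{a,i})^{\otimes L_{a,i}}$. Then*
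$$X_\ell(B,0)=M_\ell(L,0).$$
*All the $X_\ell(B,\lambda)$ are determined by the unitriangular system*
$$\sum_{\lambda\in P_\ell}M(0,L^\nu;\lambda)\,X_\ell(B,\lambda^*)=M_\ell(L,L^\nu)\qquad(\nu\in P_\ell).$$
*In exceptional types the same holds whenever $B$ exists and $X(B,\lambda)=M(L,0;\lambda)$ for all $\lambda$.*

Thus Theorem C is unconditional in every type. Its crystal interpretation in exceptional types depends on the existence of the crystals and on the classically restricted conjecture, which I do not prove.

*Example.* In type $A_2^{(2)}$ take $L=2\cdot\mathbf 1_{1,1}$ and $\ell=1$. Then
$$C_L=\chi_{2\omega}+(q^{-1}+q^{-3})\chi_\omega+(q^{-2}+q^{-4})\chi_0,$$
and $\Pi_0(C_L)=(q^{-2}+q^{-4})-q^{-2}=q^{-4}=M_1(L,0)$.

### 1.4 Method and credit

To prove Theorem C we add infinitely many factors of level $\ell$ and compute the limit in two ways. One computation shows that the limit is a theta function. The other exhibits $M_\ell$ as one of its coefficients. Letting $\ell\to\infty$ identifies that coefficient as a pairing with the affine denominator.

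Several ingredients have earlier sources.

- The involution $s_ie_i$ is from [SS], whose Remark 5 notes a link with Demazure crystals in type A.
- For $L'=0$, the cancellation in §3.3 is the "$M=N$" theorem of Di Francesco–Kedem [DFK] and Lin [Lin]. I follow their order of cancellation, longest strings first. The proof here is elementary and covers two arrays and all types.
- The factorization into a series in $q$ and a series in $q^{-1}$ follows an idea of Mozgovoy [Moz].
- The limit (15) is a version of the spinon formula of [HKOTY, §5].
- For $L=0$, the last statement of Theorem C is the Kuniba–Nakanishi–Suzuki formula or its twisted analogue. These are known [Geo, BKP, OT, Tak], and we do not use them.

## 2. Proofs of Theorems A and B

**Proof of Theorem A.** We may assume $S\subset B(\Lambda)$. Kashiwara [Kas, §3] constructs finite subsets $B_w\subset B(\Lambda)$, for $w\in W$, with the following properties.

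- $B_1=\{u_\Lambda\}$, and $B_{r_iw}=\bigcup_{k\ge0}f_i^kB_w\setminus\{0\}$ if $r_iw>w$.
- Every $i$-string meets $B_w$ in nothing, in its head, or in the whole string.
- Every finite subset of $B(\Lambda)$ lies in some $B_w$.

So if $r_iw>w$, the set $B_{r_iw}\setminus B_w$ is a union of $i$-strings with their heads removed. On such a set $s_ie_i$ is an involution, and
$$\operatorname{wt}(s_ie_ib)+\rho=r_i(\operatorname{wt}b+\rho).$$
Hence $e^\rho\operatorname{ch}\bigl(S\cap(B_{r_iw}\setminus B_w)\bigr)$ is $r_i$-invariant, and its antisymmetrization vanishes. Induction on the length of $w$ proves the theorem for $S\cap B_w$.

The coefficient of $e^\mu$ in the antisymmetrization of $e^\rho\operatorname{ch}S$ involves only elements of weight $v\mu-\rho$ with $v\in W$. If $v\mu-\rho$ is a weight of $B(\Lambda)$, then so is $\mu-v^{-1}\rho$. This forces $\rho-v^{-1}\rho\le\Lambda+\rho-\mu$, which holds for only finitely many $v$. So this coefficient is the same for $S$ and for $S\cap B_w$ with suitable $w$. ∎

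**Proof of Theorem B.** Put $\Lambda=\ell\Lambda_0$. We first show that
$$D(e_ib)=D(b)-\delta_{i0}\quad\text{whenever }\varepsilon_i(b)>\langle h_i,\Lambda\rangle.\tag{4}$$
For $i\ne0$, every term of (2) is unchanged, by the definition of $H$ and because $\varphi_i(b_j^\natural)=0$.

Let $i=0$, and fix $j$. Put $\tau_k=1$ if $e_0$ acts on the $j$-th factor after that factor has been moved to position $k$, and $\tau_k=0$ otherwise. The defining rule for $H$ says exactly that $H(b_j^{(k+1)}\otimes b_k)$ changes by $\tau_k-\tau_{k+1}$.

If $\tau_1=1$, the tensor product rule gives $\varepsilon_0(b_j^{(1)})=\varepsilon_0(b)>\ell\ge\varphi_0(b_j^\natural)$. The local isomorphism of $B_j\otimes B_j$ is the identity. So in all cases $H(b_j^{(1)}\otimes b_j^\natural)$ changes by $-\tau_1$.

The $j$-th summand of (2) therefore changes by $-\tau_j$. Since $e_0$ acts on exactly one factor of $b$, (4) follows.

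Let $\hat B=B\times\mathbb Z$, with $e_i(b,k)=(e_ib,k-\delta_{i0})$ and weight $\operatorname{wt}b-k\delta/a_0$. Put
$$S=\{(b,D(b))\otimes u_\Lambda:b\in B\}\subset\hat B\otimes B(\Lambda).$$
By (4) and the tensor product rule, $S$ contains the $i$-string of each of its elements with $\varepsilon_i>0$.

We claim that $\hat B\otimes B(\Lambda)$ is a direct sum of highest weight crystals.

If $n=1$, all KR crystals are perfect. Then [SS, Theorem 2] gives such a decomposition of $B\otimes B(\Lambda)$, and it lifts to $\hat B\otimes B(\Lambda)$.

If $n\ge2$, the crystal is regular: its restriction to any two nodes is a sum of highest weight crystals. By [KMN, Prop. 2.4.4] (see also [HKKOT, §2.4]), it then suffices that every element can be raised by the $e_i$ to a highest weight element. If $e_ic\neq0$, repeated application of $e_i$ to $\hat b\otimes c$ eventually raises $c$. So every element can be raised into a $\mathbb Z$-shift of $S$. That shift is finite and closed under the $e_i$, so the raising terminates. This proves the claim.

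Finally, $\operatorname{ch}S=e^{\ell\Lambda_0}\sum_\mu X(B,\mu)\chi_\mu$. Apply Theorem A and (1). ∎

## 3. Fermionic sums without level restriction

Put $\psi_L(m)=q^{E_L(m)}/\prod_{a,i}(q_a;q_a)_{m_{a,i}}$ and
$$F_L=\sum_m\psi_L(m)\,e^{\operatorname{wt}L-|m|},$$
summed over all arrays. In this section, series are formal in the $e^{-\tilde\alpha_a}$ with coefficients in $\mathbb Q(q)$.

The $q$-binomial theorem gives
$${p+k\brack k}_Q=\sum_{k'+k''=k}\frac{Q^{pk''}}{(Q;Q)_{k'}(Q^{-1};Q^{-1})_{k''}}.$$
For $m=m'+m''$ we have $E_L(m)+A(L+L',m'')-K(m,m'')=E_L(m')-E_{L'}(m'')$. Therefore
$$T_{L,L'}(m)=\sum_{m'+m''=m}\psi_L(m')\,\psi_{L'}(m'')^\dagger.\tag{5}$$
In particular $T_{L',L}=T_{L,L'}^\dagger$.

For a variable $z$ and $Q$ a positive power of $q$, Euler's expansions give $(q^cz;Q)_\infty^\dagger=1/(q^{-c}Qz;Q)_\infty$. Hence
$$\Delta_{\tilde\alpha_a}\Delta_{\tilde\alpha_a}^\dagger=(1-e^{-\alpha_a})^{-1}.\tag{6}$$

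### 3.1 One node

Fix a node $a$. In this subsection all arrays are supported on that node, and we drop the index $a$. Write $Q=q_a$, $\kappa=\kappa_a$, $\epsilon=2-\kappa$, $\|m\|=\sum im_i$ and $\mathbf 1_0=0$. Put
$$f_L=\sum_m\psi_L(m)\,x^{\|L\|-\kappa\|m\|}.$$
With $\beta_j=\sum_{i\ge j}m_i$ and $\mu_j=\sum_{i\ge j}L_i$, we have
$$\psi_L(m)=\prod_j\frac{Q^{\kappa\beta_j^2/2-\mu_j\beta_j}}{(Q;Q)_{m_j}}.$$

**Lemma 1.** *The series $1/f_0$ is $\Delta_{\tilde\alpha_a}$ with $e^{-\alpha_a/2}$ replaced by $x^{-1}$. For every $L$, the ratio $f_L/f_0$ is a Laurent polynomial in $x$, invariant under $x\mapsto x^{-1}$.*

*Proof.* Let
$$S_k=\sum_{m:\ \beta_1\le k}\frac{\psi_0(m)\,x^{-\kappa\|m\|}}{(Q;Q)_{k-\beta_1}},\qquad S_{-1}=0 .$$
Sorting by $l=\beta_1$ gives
$$S_k=\sum_{l=0}^k\frac{Q^{\kappa l^2/2}x^{-\kappa l}}{(Q;Q)_{k-l}}S_l,$$
which determines the $S_k$ from $S_0=1$. The solution is
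$$S_k=\frac{(-\epsilon Q^{1/2}x^{-1};Q)_k}{(Q;Q)_k\,(Qx^{-2};Q)_k}.$$
To check it, use the $q$-Chu–Vandermonde sum
$$\sum_l{k\brack l}_Q(-c/b)^lQ^{l(l-1)/2}\frac{(b;Q)_l}{(c;Q)_l}=\frac{(c/b;Q)_k}{(c;Q)_k}$$
with $c=Qx^{-2}$. Take $b=-Q^{1/2}x^{-1}$ if $\kappa=1$, and $b\to\infty$ if $\kappa=2$.

Now $f_0=\lim_k(Q;Q)_kS_k$, where the limit is $q$-adic in each coefficient of $x$. This gives the first assertion.

The closed form of $S_k$ also gives
$$Q^{-k}(S_k-S_{k-1})=(1+x^{-2}-Q^kx^{-2})S_k+\epsilon Q^{-1/2}x^{-1}S_{k-1}.\tag{7}$$
The left side is the sum defining $S_k$ with an extra factor $Q^{-\beta_1}$. Letting $k\to\infty$, we get
$$f_{\mathbf 1_1}=(x+x^{-1}+\epsilon Q^{-1/2})f_0 .$$

Let $q^*$ denote an unspecified power of $q$. Inserting the factor $1-Q^{m_j}$ into the sum $f_L$ and shifting $m_j$ by one gives $q^*f_{L-\kappa\mathbf 1_j}$. Inserting $Q^{m_j}$ into $f_{L+2\cdot\mathbf 1_j}$ gives $f_{L+\mathbf 1_{j-1}+\mathbf 1_{j+1}}$. Therefore, for $j\ge1$,
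$$f_{L+2\cdot\mathbf 1_j}=f_{L+\mathbf 1_{j-1}+\mathbf 1_{j+1}}+q^*f_{L+\epsilon\mathbf 1_j}.\tag{8}$$

Next let $L$ be supported in $[1,j]$. Fixing $\beta_j=k$ and summing over $\beta_{j+1},\beta_{j+2},\dots$ writes $f_{L+\mathbf 1_j}$ as $\sum_kc_kS_k$. In this sum:

- replacing $S_k$ by $Q^{-k}(S_k-S_{k-1})$ inserts $Q^{-\beta_{j+1}}$ and gives $x^{-1}f_{L+\mathbf 1_{j+1}}$;
- replacing $S_k$ by $Q^kS_k$ inserts $Q^{\beta_j}$ and gives $xf_{L+\mathbf 1_{j-1}}$;
- replacing $S_k$ by $S_{k-1}$ inserts $1-Q^{m_j}$ and, if $\kappa=1$, gives $q^*f_L$.

So (7) yields
$$f_{L+\mathbf 1_{j+1}}=(x+x^{-1})f_{L+\mathbf 1_j}-f_{L+\mathbf 1_{j-1}}+\epsilon q^*f_L.\tag{9}$$

We finish by induction on $\|L\|$. The cases $\|L\|\le1$ are done. Otherwise let $i$ be maximal with $L_i>0$. If $L_i=1$, apply (9). If $L_i\ge2$, then (8) reduces to the preceding case and to a smaller array. ∎

**Lemma 2.** *Fix $L,L'$, an index $i\ge1$, the entries $m_k$ for $k>i$, and the value of $\|m\|$. These data determine $p_i$ and $p_{i+1}$. If $p_i<0\le p_{i+1}$, then the sum of $T_{L,L'}(m)$ over all $m$ with these data is zero.*

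*Proof.* By (5), (6) and Lemma 1, for any arrays $\hat L,\hat L'$ the series
$$\sum_{\hat m}T_{\hat L,\hat L'}(\hat m)\,x^{\|\hat L+\hat L'\|-\kappa\|\hat m\|}=f_{\hat L}f_{\hat L'}^\dagger$$
is $1-x^{-2}$ times a symmetric Laurent polynomial. So its coefficient of $x^{-1}$ vanishes. Apply this to
$$\hat L=(L_1,\dots,L_i,0,\dots),\qquad \hat L'=(L'_1,\dots,L'_{i-1},\ L'_i+p_{i+1}+1,\ -p_i-1,\ 0,\dots).$$
Both have nonnegative entries. Write $\hat p_k=p_k(\hat L+\hat L',\hat m)$, and consider the $\hat m$ contributing to $x^{-1}$.

If the last nonzero entry of $\hat m$ has index $k>i$, then $\hat p_k=-1$, and the term vanishes.

The remaining $\hat m$ are exactly the truncations $(m_1,\dots,m_i)$ of the arrays in the lemma. Indeed,
$$p_{i+1}-p_i=\sum_{k>i}(L_k+L'_k-\kappa m_k),$$
so a truncation has $\hat p_k=p_k$ for $k\le i$ and $\hat p_k=-1$ for $k>i$.

The difference $E_L(m)-E_{\hat L}(\hat m)$ depends only on the fixed data. So do the binomials of $m$ with index $k>i$. The sum in the lemma is therefore a multiple of the vanishing coefficient. ∎

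### 3.2 Weyl symmetry

Return to general arrays. Let $L^{(a)}$ be the part of $L$ at the node $a$.

Suppose that $y^{(a)}=0$. The function $i\mapsto-d_a^{-1}K(y,\mathbf 1_{a,i})$, extended by $0$ at $i=0$, is integer valued, concave and eventually constant. So it equals $\sum_k\min(i,k)y^\flat_k$ for an array $y^\flat$ supported on the node $a$. For $m$ supported on that node,
$$\psi_L(m+y)=\psi_L(y)\,\psi_{L^{(a)}+y^\flat}(m),\qquad p_{a,i}(L,m+y)=p_{a,i}(L^{(a)}+y^\flat,m).\tag{10}$$
Also $\|L^{(a)}+y^\flat\|=\langle h_a,\operatorname{wt}L-|y|\rangle$.

**Lemma 3.** *We have $F_0=\prod_{\alpha\in\tilde\Phi^+}\Delta_\alpha^{-1}$. For every $L$, the ratio $G_L=F_L/F_0$ is a $\bar W$-invariant Laurent polynomial.*

*Proof.* Fix $a$. In $F_L$, sum first over the entries at $a$, keeping the other entries $y$ fixed. By (10) and Lemma 1, $\Delta_{\tilde\alpha_a}$ times this partial sum is an $r_a$-invariant Laurent polynomial.

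The product of the $\Delta_\alpha$ over $\tilde\Phi^+\setminus\{\tilde\alpha_a\}$ is also $r_a$-invariant. It is a power series in the $e^{-\tilde\alpha_b}$, $b\ne a$, with coefficients polynomial in $e^{-\tilde\alpha_a}$. Hence $F_L\prod_{\alpha\in\tilde\Phi^+}\Delta_\alpha$ is $r_a$-invariant, for every $a$.

Its support lies in $\operatorname{wt}L-\sum_a\mathbb Z_{\ge0}\tilde\alpha_a$. This set contains finitely many dominant weights, so the support is finite. For $L=0$ the only dominant weight in it is $0$, so the product equals $1$. ∎

### 3.3 The product formula

**Proposition 4.** *We have $F_L=C_LF_0$ and*
$$C_L\,C_{L'}^\dagger=\sum_{\lambda\in\bar P^+}M(L,L';\lambda)\,\chi_\lambda.\tag{11}$$

*Proof.* By (6) and Lemma 3, $F_LF_{L'}^\dagger=\bar R\,G_LG_{L'}^\dagger$. By (5), $[G_LG_{L'}^\dagger:\lambda]$ is the sum of $T_{L,L'}(m)$ over all arrays of weight $\lambda$. We show that for dominant $\lambda$ the inadmissible arrays cancel. Then $L'=0$ gives $G_L=C_L$, and (11) follows.

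For arrays of weight $\lambda$, the number $p_{a,i}$ depends only on the entries $m_{b,j}$ with $j/t_b>i/t_a$. It equals $\langle h_a,\lambda\rangle\ge0$ for large $i$. (Both facts can be read off from (12) below.)

Given an inadmissible $m$, choose $(a,i)$ with $p_{a,i}<0$ such that $i/t_a$ is maximal, and then $a$ is minimal. Consider the class of all arrays of weight $\lambda$ that agree with $m$ outside $(a,1),\dots,(a,i)$. Every member of the class selects the same pair $(a,i)$. So these classes partition the inadmissible arrays. On each class, $p_{a,i}<0\le p_{a,i+1}$.

Write $m=m^{(a)}+y$. By (5) and (10),
$$T_{L,L'}(m)=\sum_{y'+y''=y}\psi_L(y')\,\psi_{L'}(y'')^\dagger\;T_{L^{(a)}+y'^\flat,\ L'^{(a)}+y''^\flat}\bigl(m^{(a)}\bigr).$$
In the last factor, the numbers $p_k$ are the $p_{a,k}$ of $m$. By Lemma 2, the sum of that factor over the class is zero for each pair $(y',y'')$. ∎

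## 4. A semi-infinite limit

### 4.1 Step functions

For an array $L$, a finitely supported integer family $m$, and real $s>0$, put
$$\beta_m(s)=\sum_{a,\ i\ge t_as}m_{a,i}\gamma_a,\qquad \mu_L(s)=\sum_{a,\ i\ge t_as}t_aL_{a,i}\,\omega_a .$$
Unmarked integrals are over $(0,\infty)$. The definitions give $|m|=\int\beta_m$, $\operatorname{wt}L=\int\mu_L$, and
$$\begin{aligned}E_L(m)&=\tfrac12\int(\mu_L-\beta_m,\mu_L-\beta_m)-\tfrac12\int(\mu_L,\mu_L),\\ p_{a,i}(L,m)&=\int_0^{i/t_a}\langle h_a,\mu_L-\beta_m\rangle .\end{aligned}\tag{12}$$

**Lemma 5.** *Suppose that $|m|=\operatorname{wt}L$ and that all $p_{a,i}(L,m)\ge0$. Let $s_0>0$ be such that $m_{a,i}=0$ for $i>t_as_0$ and $m_{a,i}\ge0$ for $i<t_as_0$. Then $\beta_m(s_0)$ is dominant.*

*Proof.* Fix $a$, and let $i\ge0$ be the largest integer less than $t_as_0$. For $i/t_a<s\le s_0$, the difference $\beta_m(s)-\beta_m(s_0)$ is a nonnegative combination of the $\gamma_b$ with $b\ne a$. Hence, with $p_{a,0}=0$,
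$$0\le p_{a,i}=\int_{i/t_a}^\infty\langle h_a,\beta_m-\mu_L\rangle\le(s_0-i/t_a)\,\langle h_a,\beta_m(s_0)\rangle.\qquad∎$$

### 4.2 Two evaluations of the limit

From now on $L,L'$ have level $\le\ell$. We work in $\mathcal A=\mathbb Z[\bar P]((q))$ with the $q$-adic topology. Let $\partial=\{(a,t_a\ell):1\le a\le n\}$.

Consider finitely supported integer families $m$ that are nonnegative off $\partial$. They correspond bijectively to pairs $(u,v)$, with $u\in U_\ell$ and $v$ an array, by
$$u_{a,i}=m_{a,i}\ \ (i<t_a\ell),\qquad u_{a,t_a\ell}=\sum_{i\ge t_a\ell}m_{a,i},\qquad v_{a,i}=m_{a,t_a\ell+i}.$$
Then $\beta_m=\beta_u$ on $(0,\ell]$, and $\beta_m(\ell+s)=\beta_v(s)$. Thus
$$E_L(m)=E_L(u)+E_0(v),\qquad |m|=|u|+|v|.\tag{13}$$

For each $c$, only finitely many such $m$ have $E_L(m)\le c$. Indeed, $\beta_m$ determines $m$, takes values in $\Gamma$, and is constant on each interval $(\frac{k-1}6,\frac k6]$. By (12), its values are bounded, and so is the length of the initial interval on which $\beta_v\neq0$.

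This finiteness shows that $F_L$ and $\Theta_L$ lie in $\mathcal A$. It also justifies taking the limits below term by term. The identities of Lemma 3 and Proposition 4 remain valid in $\mathcal A$, where $F_0$ is a unit.

Choose a positive multiple of $\bar\rho$ that can be written as
$$\sum_at_aL_a^\circ\,\omega_a=\sum_am_a^\circ\,\gamma_a$$
with positive integers $L_a^\circ,m_a^\circ$. Regard $L^\circ$ and $m^\circ$ as arrays supported on $\partial$. Then $\mu_{L^\circ}=\beta_{m^\circ}$.

Put $L_N=L+NL^\circ$. By (12), replacing $(L,m)$ by $(L_N,m+Nm^\circ)$ preserves the weight and all $p_{a,i}$. It lowers $E_L(m)$ by a constant $c_N$ independent of $m$. Every array has the form $m+Nm^\circ$ with $m$ as above. For fixed $m$, the entries of $m+Nm^\circ$ on $\partial$ tend to infinity with $N$.

*First evaluation.* By (13), $q^{c_N}F_{L_N}\to\Theta_LF_0$. Proposition 4 gives
$$\lim_{N\to\infty}q^{c_N}C_{L_N}=\Theta_L.\tag{14}$$
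In particular $\Theta_L$ is $\bar W$-invariant.

*Second evaluation.* Put $\nu(u)=\operatorname{wt}(L+L')-|u|$. By (12):

- $p_{a,i}(L+L',m)=p_{a,i}(L+L',u)$ for $i\le t_a\ell$;
- $p_{a,t_a\ell}(L+L',m)=\langle h_a,\nu(u)\rangle$;
- $p_{a,t_a\ell+i}(L+L',m)=p_{a,i}(L^{\nu(u)},v)$ for $i\ge1$.

Define
$$Y_\nu=C_{L^\nu}^\dagger=\sum_\lambda M(0,L^\nu;\lambda)\chi_\lambda .$$
Apply (11) to $(L_N,L')$, multiply by $q^{c_N}$, and let $N\to\infty$. On $\partial$ we use ${p+k\brack k}_Q\to1/(Q;Q)_p$ as $k\to\infty$. For fixed $u$, the sum over $v$ is $Y_{\nu(u)}$. We obtain
$$\Theta_LC_{L'}^\dagger=\sum_{\substack{u\in U_\ell\\ \text{all }p_{a,i}\ge0}}q^{E_L(u)}\prod_{a,\ i<t_a\ell}{p_{a,i}+u_{a,i}\brack u_{a,i}}_{q_a}\ \frac{Y_{\nu(u)}}{\prod_a(q_a;q_a)_{\langle h_a,\nu(u)\rangle}},\tag{15}$$
where $p_{a,i}=p_{a,i}(L+L',u)$.

### 4.3 Extracting $M_\ell$

**Lemma 6.** *As $\ell\to\infty$, $\Theta_0$ tends to $\Delta^{-1}$.*

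*Proof.* Fix an integer $c\ge0$ and let $\ell>2c+2$. Suppose $u\in U_\ell$ has $E_0(u)\le c$.

Nonzero elements of $\Gamma$ have squared length at least $2$. So $\beta_u$ is nonzero on a set of measure at most $c$. Each $\gamma_a$-coordinate of $\beta_u$ is nonincreasing on $(0,\ell]$. Hence $\beta_u=0$ on $(c,\ell-c)$.

Define arrays $v,v'$ by $v_{a,i}=u_{a,i}$ and $v'_{a,i}=u_{a,t_a\ell-i}$ for $1\le i<t_a\ell/2$, with all other entries zero. For almost all $s\in(0,\ell)$,
$$\beta_u(s)=\beta_v(s)-\beta_{v'}(\ell-s).$$
Therefore $E_0(u)=E_0(v)+E_0(v')$ and $|u|=|v|-|v'|$. Conversely, each pair of arrays with $E_0(v)+E_0(v')\le c$ comes from exactly one such $u$.

Let $F_0^-$ be $F_0$ with all weights negated. We have shown that $\Theta_0\equiv F_0F_0^-/(q)_\infty$ modulo $q^{c+1}$. By Lemma 3, the right side is $\Delta^{-1}$. ∎

**Proposition 7.** $M_\ell(L,L')=[\Delta\,\Theta_L\,C_{L'}^\dagger:0]$.

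*Proof.* Since $E_0(v)\ge1$ for $v\ne0$, we have $Y_\nu\equiv\chi_\nu\pmod q$. So every $f\in\mathcal A^{\bar W}$ has a unique convergent expansion $\sum_\nu c_\nu Y_\nu$ with $c_\nu\in\mathbb Z((q))$. The functional $\phi(f)=c_0$ is continuous and $\mathbb Z((q))$-linear.

Consider the terms of (15) with $\nu(u)=0$. By Lemma 5 with $s_0=\ell$, the vector $\sum_au_{a,t_a\ell}\gamma_a$ is dominant, so its coefficients are nonnegative. These $u$ are therefore exactly the admissible arrays of weight $0$ and level $\le\ell$. Their binomials on $\partial$ equal $1$. Hence
$$\phi(\Theta_LC_{L'}^\dagger)=M_\ell(L,L').\tag{16}$$

The functional $\phi$ does not depend on $\ell$. Take $L=0$ and $L'=L^\nu$ in (16), and let $\ell\to\infty$. By Lemma 6,
$$\phi(\Delta^{-1}Y_\nu)=M(0,L^\nu;0)=[Y_\nu:0].$$
By linearity and continuity, $\phi(\Delta^{-1}f)=[f:0]$ for every $f\in\mathcal A^{\bar W}$. Apply this to $f=\Delta\Theta_LC_{L'}^\dagger$ and use (16). ∎

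## 5. Proofs of Theorem C and Corollary D

**Step 1: $\Theta_L$ is a combination of affine characters.** Consider the term of $\Theta_L$ indexed by $u$, of weight $\mu=\operatorname{wt}L-|u|$. Lowering $u_{a,t_a\ell}$ by one changes $\mu$ to $\mu+\ell\gamma_a$. By (12), it adds $(\mu,\gamma_a)+\frac\ell2(\gamma_a,\gamma_a)$ to $E_L(u)$. So $e^{\ell\Lambda_0}\Theta_L$ is invariant under translations. By (14) it is invariant under all of $W$.

Consequently $e^{\rho}R\,e^{\ell\Lambda_0}\Theta_L$ is $W$-anti-invariant of positive level. (Each coefficient of this product is a finite sum, since $R,\Theta_L\in\mathcal A$.) Every orbit of positive level contains one dominant weight, and only regular orbits can occur in an anti-invariant series. Thus there are $g_\lambda(L)\in\mathbb Z((q))$ with
$$\Delta\Theta_L=\sum_{\lambda\in P_\ell}g_\lambda(L)Z_\lambda,\qquad Z_\lambda=\sum_{\gamma\in\Gamma}q^{c(\lambda,\gamma)}\chi_{\lambda+(\ell+h^\vee)\gamma}.\tag{17}$$
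By the Weyl–Kac formula, $Z_\lambda=\Delta\,e^{-\ell\Lambda_0}\operatorname{ch}V(\ell\Lambda_0+\lambda)$.

We have $[\chi_\mu f:0]=[f:\mu^*]$ for all $\mu\in\bar P$. The map $*$ preserves $\Gamma$, $\bar\rho$, $P_\ell$ and the form. Hence $[Z_\lambda C_{L'}^\dagger:0]=\Pi_{\lambda^*}(C_{L'})^\dagger$. Proposition 7 becomes
$$M_\ell(L,L')=\sum_{\lambda\in P_\ell}g_\lambda(L)\,\Pi_{\lambda^*}(C_{L'})^\dagger.\tag{18}$$
It remains to prove $g_\lambda(L)=\Pi_\lambda(C_L)$.

**Step 2: small weights.** Let $\nu\in P_\ell$. Every $\chi_\lambda$ occurring in $C_{L^\nu}$ has $\nu-\lambda\in\sum_a\mathbb Z_{\ge0}\tilde\alpha_a$, so $\lambda\in P_\ell$. Therefore
$$\Pi_\lambda(C_{L^\nu})=[C_{L^\nu}:\lambda]\qquad(\lambda,\nu\in P_\ell),\tag{19}$$
and this matrix is unitriangular.

Let $\nu,\nu'\in P_\ell$, and let $m\ne0$ be admissible of weight $0$ for $(L^\nu,L^{\nu'})$. Put $s_0=\max\{i/t_a:m_{a,i}>0\}$. By Lemma 5, $\beta_m(s_0)$ is a nonzero dominant element of $\Gamma$.

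In the dominance order, the least nonzero dominant element of a root lattice is the dominant short root. Hence, for $0<s\le s_0$,
$$(\vartheta,\beta_m(s))\ge(\vartheta,\beta_m(s_0))\ge(\vartheta,\vartheta)=2.$$
It follows that
$$2s_0\le\int(\vartheta,\beta_m)=(\vartheta,\nu+\nu')\le2\ell .$$
So $m$ automatically has level $\le\ell$, and $M_\ell(L^\nu,L^{\nu'})=M(L^\nu,L^{\nu'};0)$. By (11) and (19), identity (3) holds for the pair $(L^\nu,L^{\nu'})$.

**Step 3: all arrays.** Fix $\nu\in P_\ell$. Compare Step 2 with (18) as $\nu'$ ranges over $P_\ell$. Since the matrix (19) is invertible, $g_\lambda(L^\nu)=\Pi_\lambda(C_{L^\nu})$. By (18), identity (3) now holds for $(L^\nu,L')$ with every $L'$ of level $\le\ell$.

Exchanging the two arrays acts as $\dagger$ on both sides of (3); for the right side this is (5). So (3) holds for $(L,L^\nu)$ with every $L$ of level $\le\ell$ and every $\nu\in P_\ell$. Comparing with (18) once more gives $g_\lambda(L)=\Pi_\lambda(C_L)$.

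Now (18) is (3). The case $L'=0$ gives $\Pi_0(C_L)=M_\ell(L,0)$, because $C_0=1$. Finally, (17) and (1) give $\Pi(e^{\ell\Lambda_0}C_L)=e^{\ell\Lambda_0}\Theta_L$. This proves Theorem C. ∎

**Proof of Corollary D.** In our normalization, the $X=M$ theorem of [OSSc] states that $X(B,\lambda)=M(L,0;\lambda)$ for all $\lambda$, in every nonexceptional type. (The cocharge form of that statement is its image under $\dagger$, by (5).) In exceptional types this equality is our hypothesis.

Theorem B then gives $X_\ell(B,\lambda)=\Pi_\lambda(C_L)$. Apply (3) with $L'=L^\nu$. By (19) and (5), $\Pi_\lambda(C_{L^\nu})^\dagger=M(0,L^\nu;\lambda)$, which gives the stated system. The case $\nu=0$ is $X_\ell(B,0)=M_\ell(L,0)$. ∎
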